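\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand \R {\mathbb{R}}
\newcommand \C {\mathbb{C}}
\newcommand \Oh {\mathcal{O}}
\newcommand \Ll {\mathcal{L}}
\newcommand \la {\langle}
\newcommand \ra {\rangle}
\newcommand \D {\partial}
\newcommand \eps {\varepsilon}
\newcommand \defeq {\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator \re {Re}
\DeclareMathOperator \im {Im}
\DeclareMathOperator \sech {sech}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}
\numberwithin{prop}{section}
\numberwithin{lem}{section}

\title[Hartree solitons in a slowly varying potential]
{Hartree solitons in a slowly varying potential: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Datchev--Ventura that a Hartree soliton in a potential $W(hx)$ follows an effective classical trajectory, with $H^1$ error $h^{2-\delta}$, for times of order $\delta|\log h|/h$. The solution is compared directly with that trajectory, by means of the conservation laws and one linear correction to the energy. No symplectic decomposition, approximate solution, or perturbation theory for the equations of motion is needed. The same estimate handles data at distance $\sqrt h$ from a soliton. We also show that the trajectory must be started with the mass and mean velocity of the data, which corrects the original statement.
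\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be the solution of the Hartree equation
\begin{equation}\label{e:hartree}
\begin{cases} i\D_t u = -\frac12\Delta u + V(x)u - \left(|x|^{-1}*|u|^2\right)u,\\ u(0,\cdot) = u_0 \in H^1(\R^3;\C).\end{cases}
\end{equation}
Throughout, $V(x) = W(hx)$, where $0<h\le 1$ and $W \in C^3(\R^3;\R)$ has bounded derivatives of orders $0$ to $3$. Denote by $\eta$ the positive radial $H^1$ solution of
\begin{equation}\label{e:eta}
-\tfrac12\Delta\eta - \left(|x|^{-1}*\eta^2\right)\eta + \lambda\eta = 0,
\end{equation}
with $\lambda>0$ normalized by $\|\eta\|_{L^2}^2 = 2$ (see Appendix \ref{app:eta}). The \emph{solitons} are the functions
\[
\eta_g(x) \defeq e^{i\gamma}e^{iv\cdot(x-a)}\mu^2\eta(\mu(x-a)), \qquad g = (a,v,\gamma,\mu)\in\R^3\times\R^3\times\R\times\R_+ .
\]
Their effective equations of motion \cite{hz, dv} are
\begin{equation}\label{e:odes}
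\dot a = v, \qquad \dot v = -\beta(a,\mu), \qquad \dot\gamma = \tfrac12|v|^2 + \lambda\mu^2 - \alpha(a,\mu), \qquad \dot\mu = 0,
\end{equation}
where
\begin{align*}
\alpha(a,\mu) &\defeq \frac12\int\left[V\Big(a+\frac x\mu\Big) - \frac x\mu\cdot\nabla V\Big(a+\frac x\mu\Big)\right]\eta^2(x)\,dx,\\
\beta(a,\mu) &\defeq \frac12\int\nabla V\Big(a+\frac x\mu\Big)\eta^2(x)\,dx.
\end{align*}
Given $(a_0,v_0)\in\R^3\times\R^3$, we attach to $u_0$ its distance from a soliton, its mass, and its mean velocity:
\[
\eps \defeq \|u_0 - \eta_{(a_0,v_0,0,1)}\|_{H^1}, \qquad \mu_* \defeq \frac12\int|u_0|^2, \qquad v_* \defeq \frac1{2\mu_*}\im\int\bar u_0\nabla u_0 .
\]
For small $\eps$ we have $(v_*,\mu_*) = (v_0,1)+\Oh(\eps)$. Our purpose is to give a simple proof of the main theorem of Datchev--Ventura \cite{dv}, in the following form.

\begin{thm}\label{thm:main}
For each $c_1>0$ there are $h_0,c_2>0$, depending only on $c_1$, $|v_0|$ and $\|W\|_{C^3}$, with the following property. Let $0<h\le h_0$, $0\le\delta\le1/2$ and $\eps\le c_1h^2$. Let $g(t)$ solve \eqref{e:odes} with $g(0) = (a_0,v_*,0,\mu_*)$, or more generally with
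\begin{equation}\label{e:init}
a(0) = a_0, \qquad \gamma(0) = 0, \qquad |v(0)-v_*| + |\mu(0)-\mu_*| \le c_1h^3 .
\end{equation}
Then
\[
\|u(t) - \eta_{g(t)}\|_{H^1} \le c_2h^{2-\delta}
\]
on the interval
\begin{equation}\label{e:time}
0\le t\le\frac{c_1}h + \frac{\delta|\log h|}{c_2h}.
\end{equation}
\end{thm}

The hypotheses on $W$ and $u_0$, the error and the time interval are those of \cite[Theorem 1]{dv}. There, however, the trajectory always starts at $(a_0,v_0,0,1)$, and in that form the assertion is false. Take $W=0$, $a_0=v_0=0$ and $u_0 = e^{ib\cdot x}\eta$, with $|b|$ a small multiple of $h^2$. Then $|u(t,x)| = \eta(x-bt)$, whereas $a(t)\equiv0$, so the error at $t=c_1/h$ is at least a multiple of $h$. The correction \eqref{e:init} loses nothing. We show in Proposition \ref{p:sharp} that the statement of \cite{dv} can hold only if $(v_*,\mu_*) = (v_0,1)+\Oh(h^3)$, and for such data it is a case of Theorem \ref{thm:main}.

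For larger perturbations we allow errors in the equations of motion.

\begin{thm}\label{thm:main2}
For each $c_1>0$ there are $h_0,c_2>0$ with the following property. Let $0<h\le h_0$, $0\le\delta\le1/2$ and $\eps\le c_1h^{1/2}$, and put $\tilde\eps = \eps+h^2$. Then there is a $C^1$ curve $g(t)$, with $g(0) = (a_0,v_*,0,\mu_*)$, which on the interval \eqref{e:time} solves each equation in \eqref{e:odes} up to an error $\Oh(\tilde\eps^2)$ and satisfies
\[
\|u(t) - \eta_{g(t)}\|_{H^1} \le c_2h^{-\delta}\tilde\eps .
\]
All constants depend only on $c_1$, $|v_0|$ and $\|W\|_{C^3}$.
\end{thm}

This is \cite[Theorem 2]{dv}, with the same correction of the initial values and without the restriction $\eps\le c_1h^{1/2+2\delta}$. We have also removed two misprints from the equations displayed there: an extra factor $\mu$ in $\dot v$, and a sign in $\dot\gamma$ which disagrees with \cite[Theorem 1]{dv}.

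Newtonian motion of solitons was established by Fr\"ohlich--Tsai--Yau \cite{fty} for Hartree equations and by Bronski--Jerrard \cite{bj} for power nonlinearities. The method of \cite{bj} compares the solution with a classical trajectory through conservation laws; see d'Avenia--Squassina \cite{ds} for its use with the Coulomb kernel. Fr\"ohlich--Gustafson--Jonsson--Sigal \cite{fgjs} obtained an $H^1$ error $\Oh(\eps+h)$ for a general class of nonlinearities. The improvement from $h$ to $h^2$ is due to Holmer--Zworski \cite{hz} for the cubic equation on the line, and \cite{dv} carries their method over to \eqref{e:hartree}.

That method is the only earlier route to the $h^2$ bound that we know. It projects $u$ symplectically onto the solitons by the implicit function theorem and derives modulation equations. It then builds a corrector by inverting the linearized operator, proves decay and orthogonality of the corrector, and estimates the linearized energy of what is left. Finally it compares the modulation equations with \eqref{e:odes}.

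We use none of these steps. For Theorem \ref{thm:main} we pass to the frame given by the exact solution of \eqref{e:odes}. There $u$ becomes $\eta+w$, and the potential becomes a function $R$ of size $h^2\la x\ra^2$. If $S$ is the action of which $\eta$ is a critical point, then
\[
F = S(\eta+w) - S(\eta) + \re\int R\eta w
\]
is almost conserved, by one integration by parts. Together with the mass, $F$ controls $w$ except in the directions of translation and phase. Those components are driven by the momentum and mass in the moving frame, and \eqref{e:init} makes both discrepancies small. Theorem \ref{thm:main2} follows from the same estimate once a weak damping of these components is added to the motion of the frame.

Several ingredients are borrowed. The use of $S$, and the proof of its coercivity, go back to Weinstein \cite{w1,w2}, and its combination with Ehrenfest's law is taken from \cite{fgjs}. The cancellations \eqref{e:Rorth} were observed in \cite{hz}. For convex confining potentials, Jonsson--Fr\"ohlich--Gustafson--Sigal \cite{jfgs} add the whole residual potential energy to $S$ and obtain an error $\Oh(\eps+h)$. Our $F$ retains only the part linear in $w$, since here the quadratic part is neither small nor positive. Replacing orthogonality conditions by a relaxation equation is a device used by Stannat \cite{st} for reaction-diffusion fronts. Holmer--Malik \cite{hm} give an example like the one above, to explain why the initial parameters of a gray soliton must be fitted. As in \cite{dv}, the input about $\eta$ comes from Lieb \cite{lie} and Lenzmann \cite{len}.

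The paper is arranged as follows.
\begin{itemize}
\item Section \ref{s:ham} writes the conservation laws in an accelerated frame.
\item Section \ref{s:spec} deduces coercivity from the theorems of Lieb and Lenzmann.
\item Section \ref{s:rep} contains the main estimate and the proof of Theorem \ref{thm:main2}.
\item Section \ref{s:final} proves Theorem \ref{thm:main} and the necessity of \eqref{e:init}.
\item Appendices \ref{app:eta} and \ref{app:wp} state the results we quote about $\eta$ and about the Cauchy problem.
\end{itemize}

\section{Conservation laws and equations of motion}\label{s:ham}

We write $\|\cdot\|$ for the $H^1$ norm, $\la f_1,f_2\ra = \re\int f_1\bar f_2$, $\la x\ra = (1+|x|^2)^{1/2}$, and
\[
\Phi(f) \defeq |x|^{-1}*f, \qquad j(u) \defeq \im(\bar u\nabla u), \qquad \Lambda \defeq 2+x\cdot\nabla .
\]
Scaling will reduce matters to $\mu=1$, so we abbreviate $\alpha = \alpha(a,1)$ and $\beta = \beta(a,1)$.

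\subsection{The residual potential}
Define
\[
R(x) = R(x;a) \defeq V(a+x) - \alpha - \beta\cdot x .
\]

\begin{lem}\label{l:R}
We have $\la\eta,\Lambda\eta\ra = 1$ and
\begin{equation}\label{e:Rorth}
\int\eta^2\,\nabla R = 0, \qquad \int R\,\eta\,\Lambda\eta = 0 .
\end{equation}
Moreover, with $C$ depending only on $\|W\|_{C^3}$,
\begin{equation}\label{e:Rbound}
|R|\le Ch^2\la x\ra^2, \qquad |\nabla R|\le C\min(h,h^2\la x\ra), \qquad |\nabla_aR|\le Ch^3\la x\ra^2 .
\end{equation}
\end{lem}

\begin{proof}
The first identity in \eqref{e:Rorth} is the definition of $\beta$. Integration by parts gives $\int f\eta\Lambda\eta = \frac12\int(f-x\cdot\nabla f)\eta^2$, and the other two identities are the cases $f=1$ and $f=R$.

The bound $|\nabla R|\le Ch$ is clear. The map $V\mapsto R$ is linear and annihilates affine functions, so we may subtract from $V$ its first order Taylor polynomial at $a$. This gives $|R| + \la x\ra|\nabla R|\le C\|\nabla^2V\|_{L^\infty}\la x\ra^2$. The same map sends $\D_kV$ to $\D_{a_k}R$, which gives the last bound.
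\end{proof}

\subsection{Mass, momentum and energy in an accelerated frame}
Put
\begin{gather*}
M(u) \defeq \frac12\int|u|^2, \qquad P(u) \defeq \frac12\int j(u),\\
H(u) \defeq \frac14\int|\nabla u|^2 - \frac14\int\Phi(|u|^2)|u|^2, \qquad S \defeq H+\lambda M .
\end{gather*}
Solutions of \eqref{e:hartree} satisfy (see Appendix \ref{app:wp})
\begin{equation}\label{e:laws}
\frac d{dt}M(u) = 0, \quad \frac d{dt}P(u) = -\frac12\int|u|^2\nabla V, \quad \frac d{dt}H(u) = -\frac12\int\nabla V\cdot j(u).
\end{equation}
Given a $C^1$ curve $(a,v,\gamma)$, define $\psi$ and $w$ by
\begin{equation}\label{e:frame}
u(t,x) = e^{i\gamma}e^{iv\cdot(x-a)}\psi(t,x-a), \qquad \psi = \eta+w .
\end{equation}

\begin{lem}\label{l:laws}
If $\dot v = -\beta$, then $M(\psi)$ is constant and
\[
\frac d{dt}P(\psi) = -\frac12\int|\psi|^2\nabla R, \qquad \frac d{dt}S(\psi) = -\frac12\int\nabla R\cdot j(\psi).
\]
\end{lem}

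\begin{proof}
We have $M(\psi) = M(u)$, $P(\psi) = P(u)-vM(u)$ and
\[
H(\psi) = H(u) - v\cdot P(u) + \tfrac12|v|^2M(u).
\]
By \eqref{e:laws}, the derivatives of $P(\psi)$ and $H(\psi)$ are
\[
-\frac12\int(\nabla V-\beta)|u|^2 \qquad\text{and}\qquad -\frac12\int(\nabla V-\beta)\cdot\big(j(u)-v|u|^2\big).
\]
Now translate by $a$.
\end{proof}

\section{Spectral estimates}\label{s:spec}

The gradient of $S$ is $S'(\psi) = -\frac12\Delta\psi+\lambda\psi-\Phi(|\psi|^2)\psi$. It vanishes at $\eta$, where its linearization is the symmetric, real linear operator
\begin{equation}\label{e:L}
\Ll w \defeq L_-w - 2\Phi(\eta\re w)\eta, \qquad L_- \defeq -\tfrac12\Delta+\lambda-\Phi(\eta^2).
\end{equation}
Hardy's inequality gives $\|\Phi(f_1f_2)\|_{L^\infty}\le2\|f_1\|_{L^2}\|\nabla f_2\|_{L^2}$. Hence, for $\|w\|\le1$,
\begin{equation}\label{e:taylor}
\begin{gathered}
\|S'(\eta+w)-\Ll w\|_{L^2}\le C\|w\|^2,\\
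S(\eta+w)-S(\eta) = \tfrac12\la\Ll w,w\ra+\Oh(\|w\|^3).
\end{gathered}
\end{equation}
The function $\mu^2\eta(\mu x)$ solves \eqref{e:eta} with $\lambda\mu^2$ in place of $\lambda$. This equation and its $\mu$ derivative at $\mu=1$ read
\begin{equation}\label{e:modes}
L_-\eta = 0, \qquad \Ll\Lambda\eta = -2\lambda\eta .
\end{equation}

The next estimate is standard, and we include the proof for completeness.

\begin{prop}\label{p:coer}
Let $\ell(w) = \big(\la w,\eta\ra,\la w,x\eta\ra,\la w,i\Lambda\eta\ra\big)\in\R^5$. There is an absolute constant $n>0$ such that
\[
\la\Ll w,w\ra + n|\ell(w)|^2 \ge \|w\|^2/n \qquad\text{for all } w\in H^1 .
\]
\end{prop}

\begin{proof}
If $\la w,\eta\ra=0$, then $(\eta+sw)/M(\eta+sw)^{1/2} = \eta+sw+\Oh(s^2)$. Since $\eta$ minimizes $S$ on $\{M=1\}$, it follows from \eqref{e:taylor} that $\Ll\ge0$ on $\eta^\perp$.

Write $\la\Ll w,w\ra = \frac12\|\nabla w\|_{L^2}^2+\lambda\|w\|_{L^2}^2-B(w)$. The form $B$ is sequentially weakly continuous on $H^1$, by Rellich's theorem, Hardy's inequality and the decay of $\eta$ and $\Phi(\eta^2)$. Suppose that for each integer $n$ the estimate fails for some $w_n$ with $\|w_n\|=1$, and let $w$ be a weak limit of a subsequence. Then
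\[
\ell(w) = 0, \qquad \la\Ll w,w\ra\le0, \qquad B(w)\ge\min(\tfrac12,\lambda)>0 .
\]
Thus $w\neq0$ minimizes the form of $\Ll$ on $\eta^\perp$, and $\Ll w$ is a real multiple of $\eta$. Pairing with $\Lambda\eta$ and using \eqref{e:modes} shows that this multiple is zero. By \eqref{e:kernel}, $w = b\cdot\nabla\eta+ib_0\eta$ with $(b,b_0)\in\R^4$. But then $0=\ell(w) = (0,-b,b_0)$, a contradiction.
\end{proof}

\section{Evolution in the moving frame and proof of Theorem \ref{thm:main2}}\label{s:rep}

Fix initial values for $(a,v,\gamma)$ and a damping rate $\kappa\in[0,1]$. Only $\kappa=0$ is needed for Theorem \ref{thm:main}. With $w$ as in \eqref{e:frame} and $w_0 = w(0)$, set
\[
q \defeq \la w-w_0,x\eta\ra, \qquad \theta \defeq \la w-w_0,i\Lambda\eta\ra, \qquad y \defeq (q,\theta)\in\R^4,
\]
and let the frame move according to
\begin{equation}\label{e:damped}
\dot a = v+\kappa q, \qquad \dot v = -\beta, \qquad \dot\gamma = \tfrac12|v|^2+\lambda-\alpha+\kappa(\theta+v\cdot q).
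\end{equation}
For $\kappa=0$ this is \eqref{e:odes} with $\mu=1$. In general, up to a constant, $y$ is the pairing of $u(t)$ with Schwartz functions depending smoothly on $(a,v,\gamma)$. It is bounded, by conservation of mass, as are $\alpha$ and $\beta$. So \eqref{e:damped} is an ordinary differential equation with a unique global $C^1$ solution. Inserting \eqref{e:frame} into \eqref{e:hartree} gives
\begin{equation}\label{e:w}
\D_tw = -iS'(\psi) - iR\psi + \kappa(q\cdot\nabla-i\theta)\psi .
\end{equation}

Besides $y$, we follow the constant $m$ and the functions $p$ and $F$ given by
\begin{gather*}
m \defeq M(\psi)-1 = \la w,\eta\ra+M(w), \qquad p \defeq P(\psi),\\
F \defeq S(\psi)-S(\eta)+\la w,R\eta\ra .
\end{gather*}

\begin{lem}\label{l:main}
At any time at which $\max(h^2,\|w_0\|,\|w\|)\le\rho\le1$, we have
\begin{align}
|\dot p| &\le Ch(h\rho+\rho^2), \label{e:p}\\
|\dot y+\kappa y| &\le C(|m|+|p|+\rho^2), \label{e:y}\\
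|\dot F| &\le C(1+|v|)h\rho^2, \label{e:F}
\end{align}
where $C$ depends only on $\|W\|_{C^3}$.
\end{lem}

\begin{proof}
By Lemma \ref{l:laws} and \eqref{e:Rorth}, $\dot p = -\frac12\int(2\eta\re w+|w|^2)\nabla R$. So \eqref{e:p} follows from \eqref{e:Rbound}.

For the rest we test \eqref{e:w} against $\varphi = i\Lambda\eta$, $x_k\eta$ and $R\eta$. This is legitimate for $H^1$ solutions, because each $\la\psi,\varphi\ra$ is the pairing of $u\in C(\R;H^1)\cap C^1(\R;H^{-1})$ with a $C^1$ curve in $H^1$. By \eqref{e:taylor}, \eqref{e:Rbound} and $|y|\le C\rho$,
\begin{equation}\label{e:test}
\la\D_tw,\varphi\ra = \la-i\Ll w-iR\eta+\kappa q\cdot\nabla\eta-i\kappa\theta\eta,\ \varphi\ra+\Oh\big(\rho^2\|\la x\ra^2\varphi\|_{L^2}\big).
\end{equation}
For $\varphi = i\Lambda\eta$, Lemma \ref{l:R} and \eqref{e:modes} turn this into
\[
\dot\theta = 2\lambda\la w,\eta\ra-\kappa\theta+\Oh(\rho^2) = 2\lambda m-\kappa\theta+\Oh(\rho^2).
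\]

Next let $\varphi = f\eta$ with $f$ real, and put $w_2 = \im w$. Since $L_-\eta=0$, integration by parts gives
\[
\la-i\Ll w,f\eta\ra = \int f\,(\eta L_-w_2-w_2L_-\eta) = \frac12\int\nabla f\cdot(\eta\nabla w_2-w_2\nabla\eta).
\]
The last bracket equals $j(\psi)-j(w)$, so \eqref{e:test} becomes
\begin{equation}\label{e:cont}
\la\D_tw,f\eta\ra = \frac12\int\nabla f\cdot\big(j(\psi)-j(w)-\kappa q\eta^2\big)+\Oh\big(\rho^2\|\la x\ra^2f\eta\|_{L^2}\big).
\end{equation}
Note that $\|j(w)\|_{L^1}\le\rho^2$. Taking $f=x_k$ gives $\dot q = p-\kappa q+\Oh(\rho^2)$, which completes the proof of \eqref{e:y}. Taking $f=R$ and using Lemma \ref{l:R} gives
\[
\la\D_tw,R\eta\ra = \frac12\int\nabla R\cdot j(\psi)+\Oh(h\rho^2).
\]
By Lemma \ref{l:laws}, the integral term cancels $\frac d{dt}S(\psi)$. The only other term in $\dot F$ is $\la w,(\dot a\cdot\nabla_aR)\eta\ra = \Oh(|\dot a|h^3\rho)$. Since $h^2\le\rho$ and $|\dot a|\le|v|+C$, we obtain \eqref{e:F}.
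\end{proof}

Integrating these inequalities gives the main estimate.

\begin{prop}\label{p:main}
For each $A>0$ there are $K\ge2$ and $C>0$, depending only on $A$, with the following property. Suppose that $|v(0)|+\|W\|_{C^3}\le A$ and that, for some $\sigma\ge h^2$,
\[
\|w_0\|\le\sigma, \qquad |m|+|p(0)|\le h\sigma .
\]
Put $\rho(t) = K\sigma e^{Kht}$, and suppose that $K\rho(T)\le\kappa+h$. Then on $[0,T]$
\[
\|w\|\le\rho, \qquad |v|\le C, \qquad |\dot y|\le C(\kappa+h)\rho .
\]
\end{prop}

\begin{proof}
In this proof constants do not depend on $K$. On $[0,T]$ we have
\begin{equation}\label{e:rho}
h^2\le\sigma\le\frac\rho K, \qquad \rho\le\frac{\kappa+h}K\le\frac2K, \qquad h\int_0^t\rho^k\le\frac{\rho(t)^k}K \quad (k=1,2).
\end{equation}
Consider an interval $[0,T']\subset[0,T]$ on which $\|w\|\le\rho$, so that Lemma \ref{l:main} applies. We show that $\|w\|\le\rho/2$ there. By continuity we may then take $T'=T$.

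The bounded function $\overline V(a) = \frac12\int V(a+x)\eta^2(x)\,dx$ has gradient $\beta$. Hence
\[
\frac d{dt}\left(\tfrac12|v|^2+\overline V(a)\right) = \kappa\beta\cdot q = \Oh(h\rho),
\]
and so $|v|\le C$. By \eqref{e:taylor} and \eqref{e:Rbound},
\[
F = \tfrac12\la\Ll w,w\ra+\Oh(\|w\|^3+h^2\|w\|).
\]
In particular $|F(0)|\le C\sigma^2$. Integrating \eqref{e:F} and using \eqref{e:rho}, we find
\begin{equation}\label{e:energy}
\la\Ll w,w\ra\le C\rho^2/K .
\end{equation}

Integrating \eqref{e:p} gives $|m|+|p|\le C(h\rho+\rho^2)/K$. Then \eqref{e:y} and \eqref{e:rho} give
\[
|\dot y+\kappa y|\le C(\kappa+h)\rho/K .
\]
As $|y|\le C\rho$, this contains the bound on $\dot y$. As $y(0)=0$, it also gives
\[
|y(t)|\le\frac{C(\kappa+h)}K\int_0^te^{-\kappa(t-s)}\rho(s)\,ds\le\frac{C(\kappa+h)}K\,\frac{\rho(t)}{\kappa+Kh}\le\frac{C\rho(t)}K .
\]
Consequently $|\ell(w)|\le|m|+M(w)+|y|+C\sigma\le C\rho/K$. Together with \eqref{e:energy} and Proposition \ref{p:coer}, this yields $\|w\|^2\le C\rho^2/K$. It remains to choose $K\ge4C$.
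\end{proof}

\subsection*{Reduction to $\mu(0)=1$}
In both theorems $\nu \defeq \mu(0) = 1+\Oh(\tilde\eps)$ and $v(0) = v_0+\Oh(\tilde\eps)$, where $\tilde\eps=\eps+h^2$. Hence $\|u_0-\eta_{g(0)}\|\le C\tilde\eps$. The function $\nu^{-2}u(t/\nu^2,x/\nu)$ solves \eqref{e:hartree} with $W$ replaced by $\nu^{-2}W(\cdot/\nu)$. This scaling acts by
\[
(a,v,\gamma,\mu)\mapsto(\nu a,v/\nu,\gamma,\mu/\nu), \qquad (v_*,\mu_*)\mapsto(v_*/\nu,\mu_*/\nu),
\]
and it preserves the form of \eqref{e:odes}. For small $h$ it changes norms, times and error terms by factors at most $2$. So we may assume that $\mu(0)=1$, provided that we work up to
\[
T = \frac{2c_1}h+\frac{2\delta|\log h|}{c_2h}.
\]
We start \eqref{e:damped} at the first three components of $g(0)$. Then $m = \mu_*-1$ and $p(0) = \mu_*(v_*-v(0))$. These are $\Oh(h^3)$ in Theorem \ref{thm:main} and zero in Theorem \ref{thm:main2}. The initial hypotheses of Proposition \ref{p:main} therefore hold with $\sigma = C\tilde\eps$. From now on constants may depend on $K$, but not on $c_2$. If $c_2\ge6K$, then
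\begin{equation}\label{e:final}
K\rho(T)\le Ch^{-\delta/3}\tilde\eps\le Ch^{-1/6}\tilde\eps .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Take $\kappa = K\rho(T)$. By \eqref{e:final}, $\kappa\le Ch^{1/3}\le1$ for small $h$, and
\begin{equation}\label{e:kappa}
\kappa^2(\kappa+h)\le C\tilde\eps^2 .
\end{equation}
Proposition \ref{p:main} gives $\|w\|\le\kappa$, $|v|\le C$, $\kappa|y|\le C\kappa^2$ and $\kappa|\dot y|\le C\tilde\eps^2$. We absorb the damping terms into the velocity and the scale by setting
\[
g = (a,\tilde v,\gamma,\tilde\mu), \qquad \tilde v = v+\kappa q, \qquad \tilde\mu = (1+\kappa\theta/\lambda)^{1/2}.
\]
This curve has the required initial value, because $y(0)=0$. By \eqref{e:damped},
\begin{gather*}
\dot a = \tilde v, \qquad \dot{\tilde v} = -\beta(a,1)+\Oh(\tilde\eps^2), \qquad \dot{\tilde\mu} = \Oh(\tilde\eps^2),\\
\dot\gamma = \tfrac12|\tilde v|^2+\lambda\tilde\mu^2-\alpha(a,1)-\tfrac12\kappa^2|q|^2 .
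\end{gather*}
The last term is $\Oh(\kappa^4)$. Since $\D_\mu\alpha$ and $\D_\mu\beta$ are $\Oh(h^2)$, replacing $(a,1)$ by $(a,\tilde\mu)$ costs $\Oh(h^2\kappa^2)$. Both errors are $\Oh(\tilde\eps^2)$ by \eqref{e:kappa}. Finally,
\[
\|u-\eta_g\|\le C\big(\|w\|+|\tilde v-v|+|\tilde\mu-1|\big)\le C\kappa\le Ch^{-\delta}\tilde\eps,
\]
and the theorem follows for $c_2$ large.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:final}

Make the reduction above and take $\kappa=0$, so that $g=(a,v,\gamma,1)$ is the given solution of \eqref{e:odes}. Now $\tilde\eps\le Ch^2$, and \eqref{e:final} gives $K\rho(T)\le Ch^{11/6}\le h$ for small $h$. Proposition \ref{p:main} applies, and for $0\le t\le T$
\[
\|u(t)-\eta_{g(t)}\|\le C(1+|v|)\|w\|\le C\rho(T)\le Ch^{2-\delta}.
\]
Taking $c_2$ large completes the proof. \qed

\medskip

We now justify the claim made about \eqref{e:init} in the introduction. The constants in \cite[Theorem 1]{dv} are independent of $\delta$, so its conclusion implies the hypothesis of the following proposition.

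\begin{prop}\label{p:sharp}
Let $\eps\le c_1h^2$, and let $g$ solve \eqref{e:odes} with $g(0) = (a_0,v_0,0,1)$. If $\|u-\eta_g\| = \Oh(h^2)$ on $[0,c_1/h]$, then $(v_*,\mu_*) = (v_0,1)+\Oh(h^3)$ as $h\to0$.
\end{prop}

\begin{proof}
Let $g'=(a',v',\gamma',\mu_*)$ be the solution of \eqref{e:odes} starting at $(a_0,v_*,0,\mu_*)$. By Theorem \ref{thm:main}, $\|\eta_{g'}-\eta_g\| = \Oh(h^2)$ on $[0,c_1/h]$. Since $\mu_* = 1+\Oh(h^2)$, comparing moduli gives $a'-a = \Oh(h^2)$. Therefore $\dot v'-\dot v = \Oh(h^4)$, and
\[
\dot a'-\dot a = v'-v = v_*-v_0+\Oh(h^3).
\]
Integrating up to $c_1/h$ gives $v_*-v_0 = \Oh(h^3)$. It follows that $e^{i\gamma'}-e^{i\gamma} = \Oh(h^2)$ throughout the interval, so $\gamma'-\gamma = \Oh(h^2)$ by continuity. On the other hand $\dot\gamma'-\dot\gamma = \lambda(\mu_*^2-1)+\Oh(h^3)$. A second integration gives $\mu_*-1 = \Oh(h^3)$.
\end{proof}

The proofs also apply to the cubic equation on the line, which is the subject of \cite{hz} and \cite[Theorem 3]{dv}. There $\eta=\sech x$, $\lambda=1/2$, the rescaled profile is $\mu\eta(\mu x)$, and $\Lambda = 1+x\D_x$. The embedding $H^1\subset L^\infty$ replaces Hardy's inequality, and the analogues of the facts in Appendix \ref{app:eta} are classical; see \cite{hz}.

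\appendix

\section{Properties of the ground state}\label{app:eta}

We use three published results about \eqref{e:eta}. None of them involves $V$ or the time evolution.

First, for each $\lambda>0$ the equation has exactly one positive radial solution $\eta\in H^1(\R^3)$, and $\eta$ minimizes $H$ among $H^1$ functions with the same $L^2$ norm. This is due to Lieb \cite{lie}; see also \cite[Appendix A]{len}. By scaling, $M(\eta)=1$ for exactly one $\lambda$.

Second, $\eta$ is smooth and decays exponentially \cite[Theorems 3 and 4]{mvs}. By interior elliptic estimates its derivatives decay exponentially too. Newton's theorem gives $0<\Phi(\eta^2)\le2/|x|$.

Third, by Lenzmann \cite[Theorem 4 and the first remark after it]{len}, the operator \eqref{e:L} on $H^2(\R^3;\C)$ satisfies
\begin{equation}\label{e:kernel}
\ker\Ll = \operatorname{span}_\R\{\D_1\eta,\D_2\eta,\D_3\eta,i\eta\}.
\end{equation}
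An $H^1$ solution of $\Ll w=0$ has $\Delta w\in L^2$, so it belongs to this kernel.

\section{Well-posedness and balance laws}\label{app:wp}

For real $V\in W^{1,\infty}$ and $u_0\in H^1$, equation \eqref{e:hartree} has a unique solution $u\in C(\R;H^1)\cap C^1(\R;H^{-1})$, and it conserves $M(u)$ and $H(u)+\frac12\int V|u|^2$; see \cite[Chapters 4 and 6]{c}. Since
\[
\frac d{dt}\,\frac12\int V|u|^2 = \la\D_tu,Vu\ra = \frac12\int\nabla V\cdot j(u),
\]
this gives the first and third laws in \eqref{e:laws}.

The second is Ehrenfest's law; compare \cite[Appendix A]{fgjs}. To check it in $H^1$, let $J_s = (1-s\Delta)^{-1}$ and $U = V-\Phi(|u|^2)$. For $s>0$,
\[
\frac d{dt}\,\frac12\la-i\D_kJ_su,u\ra = \la\D_kJ_su,Uu\ra .
\]
Integrating in time and letting $s\to0$ gives $\frac d{dt}P(u) = \frac12\int U\,\nabla|u|^2$. The contribution of $\Phi(|u|^2)$ vanishes, because $\int\Phi(|u|^2)|u|^2$ is translation invariant. An integration by parts finishes the proof.

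\end{document}
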